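\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ax}[1]{\textup{\textsf{#1}}}
\def\N{\mathbb{N}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\r{\mathbf{r}}\def\eps{\varepsilon}\def\res{{\upharpoonright}}
\def\RCAo{\ax{RCA}_0^\omega}\def\ACAo{\ax{ACA}_0^\omega}
\def\ATR{\ax{ATR}_0}\def\FIVE{\Pi^1_1\ax{-CA}_0}\def\FIVEo{\Pi^1_1\ax{-CA}_0^\omega}
\def\Zo{\ax{Z}_2^\omega}\def\AC{\ax{QF-AC}^{0,1}}\def\DC{\ax{QF-DC}^{1,1}}
\def\FIN{\ax{FIN}}\def\HBU{\ax{HBU}}\def\WHBU{\ax{WHBU}}
\def\NIN{\ax{NIN}}\def\Nalt{\NIN_{\ax{alt}}}\def\Nbv{\NIN'_{\ax{alt}}}
\def\Nlim{\NIN_{\ax{lim}}}\def\U{\ax{U}}\def\T{\ax{T}}\def\Su{\ax{S}}
\def\RL{\ax{RL}}\def\Reg{\ax{Reg}}\def\BV{\ax{BV}}
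\def\Hit{\ax{Hit}}\def\Stab{\ax{Stab}}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
\title[Pointwise theorems and the uncountability of $\R$]{Pointwise theorems on regulated functions and the uncountability of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders has shown, using countable choice, that many properties of regulated functions are equivalent to the uncountability of $\R$ in higher-order Reverse Mathematics. We replace his list by a criterion. Given the Suslin functional, every true theorem saying that the graph of each regulated function meets a given Borel set either follows from true second-order sentences or is, modulo such sentences, equivalent to the uncountability of $\R$. The first case occurs exactly when the theorem is stable under small vertical perturbations. The same holds for functions of bounded variation and for functions that merely have right limits. Our proofs need no choice once `finite' is replaced by `without limit points', and we show that Sanders' original equivalences fail without choice. The uncountability of $\R$ also suffices for theorems involving finitely many points, but not for those involving countably many. Two conjectures of Sanders are confirmed along the way.
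\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Summary}
The principle $\NIN$ states that there is no injection from $I=[0,1]$ to $\N$. It is hard to prove in Kohlenbach's higher-order Reverse Mathematics (RM; \cite{Ko}): the system $\Zo+\AC$ does not prove it \cite{NS1}. Sanders \cite{S1} studies the following variant.
\begin{itemize}
\item $\Nalt$: there is no $H:I\to\N$ such that every set $\{H\le n\}$ is finite.
\end{itemize}
His main theorem \cite[Theorems 3.6 and 3.7]{S1} states that, over $\ACAo+\AC+\FIN$, this principle is equivalent to each entry of a long list of properties of regulated functions. A typical entry is that every regulated function is continuous somewhere. There is a parallel list for functions of bounded variation and a weaker principle $\Nbv$.

\smallskip

We determine which theorems belong on these lists, and whether choice is needed. To work without choice, we use the following principle, which is equivalent to $\Nalt$ given $\AC$.
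\begin{itemize}
\item $\Nlim$: there is no $H:I\to\N$ such that no set $\{H\le n\}$ has a limit point.
\end{itemize}
Many entries of Sanders' list are \emph{pointwise}: they say that the graph of every regulated function meets certain Borel sets $B\subseteq I\times\R$. Call such a statement \emph{stable} if it remains true when each vertical section of $B$ is replaced by its interior. Let $\T$ be $\FIVEo$ together with all true sentences of second-order arithmetic. This theory proves none of the above principles. Our main result, made precise in Corollary~\ref{dich}, is as follows.

\begin{thm}\label{main}
A true pointwise statement about regulated functions is provable in $\T$ if it is stable, and is equivalent to $\Nlim$ over $\T$ otherwise. The same holds for functions with right limits, and for functions of bounded variation with $\Nbv$ in place of $\Nlim$.
\end{thm}

Only two explicit second-order sentences are needed for any given statement. We complement Theorem~\ref{main} with the following results.
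\begin{enumerate}
\item For the concrete theorems on continuity, integration, and local maxima, and those of Volterra and Blumberg, the equivalence with $\Nlim$ already holds over $\ACAo$ (Theorem~\ref{list}).
\item Choice cannot be dropped from the original equivalences: $\Zo+\Nalt$ with full induction proves none of these theorems (Theorem~\ref{nochoice}).
\item Over a suitable base theory, $\Nalt$ is equivalent to the transfer of \emph{all} $\Sigma^1_1$ existence theorems involving finitely many points from coded to arbitrary regulated functions (Theorem~\ref{finite}). As an application, $\Nbv$ is equivalent to Cousin's lemma for bounded variation (Corollary~\ref{cousin}).
\item The number of points is optimal in both results. The dichotomy fails for two points (Corollary~\ref{two}), and transfer fails for countably many (Theorem~\ref{countable}).
\end{enumerate}
Our models also confirm two conjectures from \cite[\S3.4]{S1}. The system $\ACAo+\HBU$ does not prove $\Nalt$ (Theorem~\ref{hbu}), and the `almost everywhere' versions of $\Nbv$ are strictly stronger than $\Nbv$ (Theorem~\ref{countable}).

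\subsection{Earlier work and related results}
The closest work is \cite{S1} and its sequel \cite{S2}. The latter adds equivalences for Bernstein polynomials and works over $\ACAo+\AC$, that is, without $\FIN$. Both papers treat theorems one at a time, and both use countable choice for regulated functions. The device of turning a height function $H$ into the function $2^{-H}$ comes from there.

Normann and Sanders \cite{NS2} show that $\Zo+\DC$ does not prove $\NIN$, and they obtain equivalences for $\NIN$ in topology using $\ax{QF-AC}^{1,1}$. Cousin's lemma for coded Borel functions is studied in \cite{BDG}. The implications from the bounded variation versions of $\HBU$ and $\WHBU$ to $\Nbv$ are in \cite[Theorem 3.15]{S1}; we supply the converses. The set-theoretic tools in Section~\ref{limits} are classical and are credited where they are used.

\subsection{Preliminaries and definitions}
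We follow the conventions of \cite{S1}. The system $\ACAo$ is $\RCAo+(\exists^2)$, and $\FIVEo$ adds the Suslin functional $\Su^2$, which decides $\Sigma^1_1$ formulas. The system $\Zo$ has functionals $\Su^2_k$ deciding $\Sigma^1_k$ formulas for all $k$. The schemes $\ATR$ and $\FIVE$ are the second-order ones. For quantifier-free $\varphi$ with arbitrary parameters, we consider:
\begin{itemize}
\item $\AC$: if $(\forall n)(\exists x^1)\varphi(n,x)$, there is $(x_n)_{n\in\N}$ with $(\forall n)\varphi(n,x_n)$.
\item $\DC$: if $(\forall n)(\forall x^1)(\exists y^1)\varphi(n,x,y)$, there is $(x_n)_{n\in\N}$ with $(\forall n)\varphi(n,x_n,x_{n+1})$.
\end{itemize}
The second implies the first. The principle $\FIN$ of \cite{S1} follows from induction, so it holds in all $\omega$-models.

Sets of reals are given by characteristic functions. A set is \emph{finite} if the lengths of lists of distinct elements are bounded, and \emph{enumerable} if some sequence includes all its elements. The principle $\Nbv$ states that there are no $H:I\to\N$ and $g:\N\to\N$ such that each $\{H\le n\}$ has at most $g(n)$ elements. Cousin's lemma $\HBU$ states that for $\Psi:I\to\R^+$, finitely many intervals $(x-\Psi(x),x+\Psi(x))$ cover $I$. The principle $\WHBU$ only asks, for each $\eps>0$, that finitely many of them have a union of measure at least $1-\eps$.

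For $z\in2^\N$, put $\r(z)=\sum_n z(n)2^{-n-1}$. Using $\exists^2$, let $\eta(x)$ be the largest binary expansion of $x\in I$. Arithmetical, $\Sigma^1_1$, and second-order formulas have parameters of type at most one, and formulas about reals are assumed to respect real equality. We use the following facts from \cite{Si}.
\begin{itemize}
\item[(F1)] $\ATR$ proves that a $\Sigma^1_1$ subset of $2^\N$ is enumerable or contains all paths of a non-empty perfect tree (V.4.3).
\item[(F2)] $\ATR$ is equivalent to the existence of $\{n:(\exists X)\theta(n,X)\}$ for all arithmetical $\theta$ having at most one solution $X$ for each $n$ (V.5.2).
\item[(F3)] Over $\ATR$, `$X$ is hyperarithmetical in $b$' is $\Pi^1_1$ and equivalent to `$X$ is $\Delta^1_1$ in $b$' (\S VIII.3).
\item[(F4)] $\FIVE$ proves that every set lies in a countable coded $\omega$-model of $\ATR$ (\S VII.2). Such a model contains all sets hyperarithmetical in its members.
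\end{itemize}

\section{Countability without choice}
We introduce a notion of smallness that lets us treat three function classes at once. Throughout, $K$ is one of the following classes of functions $I\to\R$: the class $\RL$ of functions with a right limit at every $x<1$, the class $\Reg$ of regulated functions, or the class $\BV$ of functions whose variation sums are bounded.

\begin{defi}
A function $h:I\to\R$ is
\begin{itemize}
\item \emph{$\RL$-small} if $h(x+)=0$ for all $x<1$;
\item \emph{$\Reg$-small} if $\lim_{y\to x,\,y\ne x}h(y)=0$ for all $x\in I$;
\item \emph{$\BV$-small} if the sums $\sum_{i\le n}|h(x_i)|$ over lists of distinct points are bounded.
\end{itemize}
The principle $\U_K$ states that every $K$-small function has a zero.
\end{defi}
Clearly, $K$-smallness is preserved under sums of two functions and under decreasing the absolute value. Moreover, $f+h\in K$ whenever $f\in K$ and $h$ is $K$-small.

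\smallskip

First of all, we identify the principles $\U_K$. Items (b) and (c) are essentially in \cite{S1,S2}.

\begin{lem}[$\ACAo$]\label{ident}~
\begin{enumerate}
\item The principles $\U_\RL$, $\U_\Reg$, and $\Nlim$ are equivalent.
\item The principles $\U_\BV$ and $\Nbv$ are equivalent.
\item Given $\AC$, a subset of $I$ is finite if and only if it has no limit point. Hence $\Nlim\leftrightarrow\Nalt$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $H$, put $w=2^{-H}$. Given $w$ without zeros, let $H(x)$ be the least $n$ with $|w(x)|>2^{-n}$. In both cases, $w$ is $\Reg$-small exactly if no set $\{H\le n\}$ has a limit point. So $\U_\Reg\leftrightarrow\Nlim$. The implication $\U_\RL\to\U_\Reg$ is trivial. Conversely, if $w$ is $\RL$-small without zeros, then $\min(|w(x)|,|w(1-x)|)$ is $\Reg$-small without zeros.

For (b), if $C$ bounds the sums of $|w|$, then $\{H\le n\}$ has at most $2^nC$ elements. If $\{H\le n\}$ has at most $g(n)$ elements for all $n$, then the sums of $2^{-H(x)}/(g(H(x))+1)$ are bounded by $2$.

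For (c), if $X$ has a limit point or is not finite, then $\AC$ and $\exists^2$ yield an injective sequence in $X$. Such a sequence shows that $X$ is not finite. By the Bolzano--Weierstrass theorem, it also yields a limit point.
\end{proof}

Secondly, we split a function into a second-order part and a small part. For $x<1$, let $r_n(x)$ be the least multiple of $2^{-n}$ strictly above $x$. For $f\in K$, put
\[
f^*(x)=\lim_n f(r_n(x))\quad(x<1),\qquad f^*(1)=f(1).
\]
For $K=\BV$, the limit exists because $r_n(x)$ is non-increasing and the variation is bounded. The function $f^*$ is arithmetical in the real parameter $f\res\Q$. If $h$ is $K$-small, then $h^*=0$ on $[0,1)$.

Call $g\in K$ \emph{coded} if $\{x:g(x)\ne g^*(x)\}$ is enumerable. If the sequence $E$ includes this set and $\Q\cap I$, then $g$ is arithmetical in $E$ and $g\res E$. Hence quantification over coded members of $K$ is second-order. For $f\in K$ and a sequence $E$ including $\Q\cap I$, let $f_E$ equal $f$ on $E$ and $f^*$ elsewhere.

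\begin{lem}[$\ACAo$]\label{split}
For $f\in K$, the function $f-f^*$ is $K$-small, and $f_E$ is a coded member of $K$.
\end{lem}
\begin{proof}
If $f$ is within $\eps$ of a constant on an open interval, then so is $f^*$. Hence $f-f^*$ has one-sided limit $0$ wherever $f$ has the corresponding limit. This settles $\RL$ and $\Reg$.

Let $f$ have variation at most $C$, and let $x_0,\dots,x_m<1$ be distinct. For large $n$, the intervals $[x_i,r_n(x_i)]$ are disjoint, so $\sum_i|f(x_i)-f(r_n(x_i))|\le C$. Letting $n\to\infty$ settles $\BV$.

Finally, $|f_E-f|\le|f-f^*|$ gives $f_E\in K$, and $(f_E)^*=f^*$ shows that $f_E$ is coded.
\end{proof}

Thirdly, zeros of small functions can be found in any perfect set.

\begin{lem}[$\ACAo+\U_K$]\label{zero}
Let $h$ be $K$-small and let $\pi:2^\N\to I$ be a continuous injection, increasing if $K=\RL$. Then $h(\pi(z))=0$ for some $z$. Given $\AC$ and $K\ne\RL$, one $z$ works for any finite sequence $\pi_0,\dots,\pi_{k-1}$ of such maps.
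\end{lem}
\begin{proof}
It suffices to show that $h\circ\pi\circ\eta$ is $K$-small. For $\BV$ this holds by injectivity. If $y$ tends to $x$ from one side, then $\eta(y)$ tends to a binary expansion $z$ of $x$, from the same side and without reaching it. So $\pi(\eta(y))$ tends to $\pi(z)$ without reaching it, and does so from the same side if $\pi$ is increasing. This settles $\Reg$ and $\RL$.

For the last claim, we show that $\sum_{i<k}|h\circ\pi_i\circ\eta|$ is $K$-small. For $\BV$, the summands share one bound. For $\Reg$, a failure at $x$ and $\AC$ give $y_n\to x$ with $y_n\neq x$, along which the sum stays above some $\eps>0$. But each summand tends to $0$ along $(y_n)$, hence so does the sum, by arithmetical induction.
\end{proof}

\section{Main results: regulated and $BV$-functions}
\subsection{Equivalences without choice}
We begin with the concrete theorems. In items (g) and (h), integrals are limits of Riemann sums with rational tags. Given $\AC$, the proof also works for arbitrary tags, so Lemma~\ref{ident}(c) recovers the corresponding equivalences of \cite{S1}. Item (d) needs no left limits.

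\begin{thm}[$\ACAo$]\label{list}
The following are equivalent.
\begin{enumerate}
\item The uncountability of $\R$ as in $\Nlim$.
\item Every regulated function has a point of continuity \textup(or: of quasi-continuity, or: of lower semi-continuity, or: a Darboux point\textup).
\item The continuity points of a regulated function are dense \textup(or: not enumerable\textup).
\item Every function with right limits is right-continuous at some $x<1$.
\item \textup{(Volterra)} No two regulated functions have complementary sets of continuity points \textup(or: no regulated function is continuous exactly at the rationals\textup).
\item \textup{(Blumberg)} Every regulated function has a continuous restriction to a dense set.
\item \textup{(Bourbaki)} A regulated $f:I\to[0,1]$ with integral $0$ has a zero \textup(or: a dense set of zeros\textup).
\item If $f$ is regulated and $F(x)=\int_0^xf$ exists, then $F'(x)=f(x)$ for some $x\in(0,1)$.
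\item A regulated $f:I\to(0,1]$ is bounded away from $0$ on some interval.
\item A regulated function with only removable discontinuities has a point that is not a strict local maximum.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (a). For regulated $f$, put $o_f(x)=|f(x)-f(x+)|+|f(x)-f(x-)|$, omitting meaningless terms at the end points. As in Lemma~\ref{split}, $o_f$ is $\Reg$-small, and its zeros are the continuity points of $f$. For a sequence $E$, let $e(x)=2^{-n}$ if $n$ is least with $x=E(n)$, and $e(x)=0$ if there is no such $n$. This function is also $\Reg$-small.

By Lemma~\ref{zero}, $o_f+o_g+e$ has a zero in every interval. Thus any two regulated functions have a common continuity point in any interval and outside any sequence. This gives (b), (c), (e), (f), and (i). The usual estimates at a continuity point give (g) and (h). For (d), apply $\U_\RL$ to $|f-f^*|+\mathbf 1_{\{1\}}$.

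For (j), suppose every point is a strict local maximum of $f$. The function $\tilde f(x)=\lim_{y\to x}f(y)$ is continuous and satisfies $\tilde f\le f$. So every continuity point of $f$ is a strict local maximum of $\tilde f$. It is therefore the leftmost maximum point of $\tilde f$ on some closed rational interval. Since $\exists^2$ enumerates those points, this contradicts (c).

\smallskip

Conversely, let $H$ refute (a) and put $w=2^{-H}$. Then $w$ is positive and all its one-sided limits are $0$. It refutes (b), (c), (d), (f), (i), and (j) by inspection. The function $w\cdot\mathbf 1_{I\setminus\Q}$ is regulated and continuous exactly at the rationals. Together with Thomae's function, it refutes (e). By the Bolzano--Weierstrass theorem, each set $\{w>\eps\}$ contains only finitely many rationals. Hence $\int_0^xw=0$ for all $x$, which refutes (g) and (h). Given $\AC$, the set $\{w>\eps\}$ is itself finite, so arbitrary tags give the same integral.
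\end{proof}

\subsection{A dichotomy for pointwise theorems}
We now treat all pointwise theorems at once. A set $B\subseteq I\times\R$ is called \emph{Borel} if it has both a $\Sigma^1_1$ and a $\Pi^1_1$ definition.

\begin{defi}
Let $B^\circ$ consist of all $(x,y)$ with $\{x\}\times(y-\eps,y+\eps)\subseteq B$ for some $\eps>0$. We say that $f$ \emph{hits} $B$ if $(x,f(x))\in B$ for some $x$.
\begin{itemize}
\item $\Hit_K(B)$: every $f\in K$ hits $B$.
\item $\Hit^c_K(B)$: every coded $g\in K$ hits $B$.
\item $\Stab_K(B)$: there is no coded $g\in K$ such that
\[
\delta_g(x)=\inf\{|y-g(x)|:(x,y)\notin B\}
\]
is finite for all $x$ and $K$-small.
\end{itemize}
The last two statements are second-order.
\end{defi}

\begin{thm}\label{class}
For Borel $B$, the following hold.
\begin{enumerate}
\item $\ACAo+\ATR+\U_K$ proves $\Hit_K(B)\leftrightarrow\Hit^c_K(B)$.
\item $\FIVEo+\neg\U_K$ proves $\Hit_K(B)\leftrightarrow\Hit_K(B^\circ)$.
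\item $\FIVEo$ proves $\Hit_K(B^\circ)\leftrightarrow\Stab_K(B)$.
\end{enumerate}
\end{thm}
\begin{proof}
For (a), assume $\Hit^c_K(B)$ and fix $f\in K$. The set
\[
S=\{z\in2^\N:(\r(z),f^*(\r(z)))\in B\}
\]
is $\Sigma^1_1$, since $f^*$ is arithmetical in $f\res\Q$. We apply (F1).

Suppose $S$ is enumerable, and let $E$ include $\r[S]$ and $\Q\cap I$. The coded function $f_E$ hits $B$ at some $x$. If $x\notin E$, then $f_E(x)=f^*(x)$, so $x\in\r[S]$, which is absurd. Hence $x\in E$, and $f$ hits $B$ at $x$.

Otherwise, let $\rho$ be the increasing homeomorphism from $2^\N$ onto the paths of a perfect tree, all of which lie in $S$. Put $\pi(z)=\r(\rho(z(0)\,0\,1\,z(1)\,0\,1\dots))$. The arguments of $\r$ are never eventually constant, so $\pi$ is an increasing continuous injection into $\r[S]$. By Lemmas~\ref{split} and~\ref{zero}, $f=f^*$ at some point $\pi(z)$. There $f$ hits $B$. The converse implication in (a) is trivial.

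\smallskip

For (b), only the forward implication needs proof. Suppose $f_0\in K$ misses $B^\circ$, and let $w$ be positive and $K$-small. For every $x$, there is $y$ with
\[
(x,y)\notin B\quad\text{and}\quad|y-f_0(x)|<w(x).
\]
This condition is $\Sigma^1_1$ in the reals $x$, $f_0(x)$, $w(x)$. So $\Su^2$ computes a solution $y=f(x)$ from the leftmost path of the associated tree. We supply the three reals through their rational cuts, which makes $f$ extensional. Then $f$ misses $B$, and $f\in K$ because $f-f_0$ is $K$-small.

\smallskip

For (c), note that $\Su^2$ computes $\delta_g$ and decides membership in $B^\circ$. If $f\in K$ misses $B^\circ$, let $g=f_E$, where $E$ enumerates $\Q\cap I$. Then $\delta_g\le|f-g|\le|f-f^*|$, so $\delta_g$ is finite and $K$-small. Conversely, let $\delta_g$ be finite and $K$-small. For each $x$, one of the two points $(x,g(x)\pm\delta_g(x))$ lies outside $B^\circ$. Choosing the first such sign defines a member of $K$ that misses $B^\circ$.
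\end{proof}

A \emph{pointwise statement} about $K$ is a sentence
\[
\Theta\equiv(\forall a^1)\big(\psi(a)\to\Hit_K(B_a)\big),
\]
where $\psi$ is any second-order formula and $B_a$ is given by a $\Sigma^1_1$ and a $\Pi^1_1$ formula in $a$. We include the equivalence of these two formulas in $\psi$. Replacing $\Hit_K$ by $\Hit^c_K$ or by $\Stab_K$ gives second-order sentences $\Theta^c$ and $\Theta^\circ$. By Theorem~\ref{class}(c), $\Theta$ is stable exactly if $\Theta^\circ$ is true.

\begin{cor}\label{dich}
For every pointwise statement $\Theta$ about $K$, the system $\FIVEo$ proves
\begin{equation}\label{formula}
\Theta\ \leftrightarrow\ \Theta^\circ\vee(\U_K\wedge\Theta^c).
\end{equation}
If $\Theta$ is true and stable, then $\T$ proves $\Theta$. If $\Theta$ is true and not stable, then $\T$ proves $\Theta\leftrightarrow\U_K$ and does not prove $\Theta$.
\end{cor}
\begin{proof}
By Theorem~\ref{class}, $\U_K$ implies $\Theta\leftrightarrow\Theta^c$, while $\neg\U_K$ implies $\Theta\leftrightarrow\Theta^\circ$. Also $\Theta^\circ\to\Theta$ in either case. This gives \eqref{formula}. If $\Theta$ is true, so is $\Theta^c$, and $\T$ decides $\Theta^\circ$ correctly. Finally, $\T\nvdash\U_K$ by Lemma~\ref{amen} below.
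\end{proof}

Theorem~\ref{main} follows by Lemma~\ref{ident}.

\begin{exa}
For arithmetical $\varphi$, any sentence
\[
(\forall f\in K)\big[\psi(f\res\Q)\to(\exists x\in I)\varphi(f\res\Q,x,f(x))\big]
\]
is pointwise: take $B_a=\{(x,y):\varphi(a,x,y)\vee(x\in\Q\wedge y\ne a(x))\}$. One-sided limits, integrals, Fourier coefficients, and Bernstein polynomials of a regulated function are all arithmetical in $f\res\Q$. Versions asking for a dense or non-enumerable set of points $x$ are covered by adding an interval or a sequence to the parameter $a$.

Consider the claims that every regulated $f$ has a point $x$ where (i) $f$ is continuous, (ii) $f(x)\le\int_0^1f$, or (iii) the Fourier series of $f$ converges to $f(x)$. All three are true, the last by Carleson's theorem. None is stable, because Thomae's function misses $B_a^\circ$ when $a$ is its restriction to $\Q$. So each is equivalent to $\Nlim$ over $\T$. By contrast, the claim that $f(x)<1+\int_0^1f$ for some $x$ is stable.
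\end{exa}

The use of $\ATR$ in Theorem~\ref{class}(a) cannot be avoided, as we show next. We do not know whether $\Su^2$ is necessary in part (b).

\begin{thm}[$\ACAo$]\label{atr}
The scheme $\Hit^c_\BV(B)\to\Hit_\BV(B)$, for arithmetical $B$, is equivalent to $\ATR+\Nbv$. Given $\AC$, the same holds for $\Reg$ and $\Nalt$.
\end{thm}
\begin{proof}
One direction is Theorem~\ref{class}(a). Assume the scheme for $K$, let $w$ be $K$-small, and put
\[
B=\{(x,y):y=0\vee(x\in\Q\wedge y\ne w(x))\}.
\]
A coded $g$ that differs from $w$ at a rational hits $B$. Any other coded $g$ has $g^*=w^*=0$ on $[0,1)$, so it vanishes outside an enumerable set. Since $I$ is not enumerable, it also hits $B$. Hence $w$ hits $B$, that is, $w$ has a zero. This proves $\U_K$.

Now let $\theta$ be as in (F2). Let $\iota(n,X)$ be the point of the middle-thirds Cantor set with address $0^n1X$. Put $h(\iota(n,X))=2^{-n}$ if $\theta(n,X)$, and let $h=0$ at all other points. Then $h$ is $\BV$-small, and it is $\Reg$-small given $\AC$. The complement of its graph is arithmetical and is missed by $h$. By the scheme it is missed by a coded function, which must be $h$. So the support of $h$ is enumerable, and $\{n:(\exists X)\theta(n,X)\}$ exists.
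\end{proof}

\subsection{Theorems involving finitely many points}
We extend Theorem~\ref{class}(a) to finite sequences of points, of unbounded length. We need a version of the perfect set theorem for tuples. A real is hyperarithmetical if its rational cut is.

\begin{lem}[$\FIVE$]\label{tuples}
Let $A\subseteq I^k$ be $\Sigma^1_1$ in $b$, with $k\ge1$. Suppose some tuple in $A$ has no coordinate hyperarithmetical in $b$. Then there are continuous injections $\pi_0,\dots,\pi_{k-1}:2^\N\to I$ with $(\pi_i(z))_{i<k}\in A$ for all $z$.
\end{lem}
\begin{proof}
By (F3), the set $A'$ of such tuples is $\Sigma^1_1$ in $b$. So there is a tree $T$, recursive in $b$, whose paths $\xi$ code the tuples $(p_i(\xi))_{i<k}$ of $A'$ together with witnesses. Each node $t$ confines $p_i$ to a rational interval $J_i(t)$. We may take these intervals to be nested and to shrink to a point along every path. The set $T'$ of nodes lying on a path exists by $\FIVE$.

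For $t\in T'$, no $p_i$ is constant on the paths through $t$, since its value would be $\Delta^1_1$ in $b$. Hence any $t_0,t_1\in T'$ have extensions in $T'$ with disjoint intervals $J_i$. Doing this for $i=0,\dots,k-1$ in turn, we see that every $t\in T'$ has two extensions in $T'$ whose intervals are disjoint for all $i$. Recursion yields nodes $(t_\sigma)_{\sigma\in2^{<\N}}$ such that $t_{\sigma0},t_{\sigma1}$ are such extensions of $t_\sigma$. Put $\pi_i(z)=p_i(\bigcup_nt_{z\res n})$.
\end{proof}

\begin{thm}[$\ACAo+\FIVE+\DC$]\label{finite}
The following are equivalent, and likewise for $\Nbv$ and $\BV$.
\begin{enumerate}
\item The uncountability of $\R$ as in $\Nalt$.
\item For every $\Sigma^1_1$ formula $\varphi$: if each coded $g\in\Reg$ has a finite sequence $\vec x$ in $I$ with $\varphi(\vec x,g(\vec x))$, then so does each $f\in\Reg$.
\end{enumerate}
\end{thm}
\begin{proof}
Item (b) implies (a) as in Theorem~\ref{atr}. Assume (a), let $a$ collect the parameters of $\varphi$, and fix $f$ in the class at hand.

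For a countable coded $\omega$-model $W$, let $E(W)$ list the points of $I$ in $W$. By (F4) and $\DC$, there are coded $\omega$-models $W_0,W_1,\dots$ of $\ATR$ such that $W_{n+1}$ contains $a$, the code of $W_n$, and $f\res E(W_n)$. Let $E$ list $\bigcup_nE(W_n)$. If $\vec y$ is a finite sequence from $E$, then
\[
b=(a,\,f\res\Q,\,\vec y,\,f(\vec y))
\]
lies in some $W_n$. So $E$ includes every point of $I$ hyperarithmetical in $b$.

By hypothesis, there is $\vec x$ with $\varphi(\vec x,f_E(\vec x))$. If all its entries lie in $E$, we are done. Otherwise, let $\vec y$ list the entries in $E$, let $\vec z$ list the others, and form $b$ as above. Up to the order of the arguments, $\vec z$ belongs to
\[
A=\{\vec u:\varphi(\vec y,\vec u;\,f(\vec y),f^*(\vec u))\}.
\]
This set is $\Sigma^1_1$ in $b$, and no entry of $\vec z$ is hyperarithmetical in $b$. Let the maps $\pi_i$ be given by Lemma~\ref{tuples}. Applying Lemma~\ref{zero} to $f-f^*$ yields $\vec u\in A$ with $f(\vec u)=f^*(\vec u)$. Then $\vec y,\vec u$ is the required sequence for $f$.
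\end{proof}

\begin{cor}[$\ACAo+\FIVE+\DC$]\label{cousin}
The principle $\Nalt$ implies $\HBU$ for regulated functions. The principle $\Nbv$ is equivalent to $\HBU$ for $\BV$, and to $\WHBU$ for $\BV$.
\end{cor}
\begin{proof}
Let $\varphi(\vec x,\vec y)$ say that some $y_i\le0$, or that the intervals $(x_i-y_i,x_i+y_i)$ cover $I$. For positive coded $g$, the set of rational open intervals contained in some $(x-g(x),x+g(x))$ exists by $\FIVE$. Finitely many of them cover $I$, and $\AC$ selects corresponding points $x$. So Theorem~\ref{finite} applies and gives the forward implications.

Conversely, if $\Nbv$ fails, there is a positive $\BV$-small function whose sums are at most $1/8$. As observed in \cite{S1}, it refutes both $\HBU$ and $\WHBU$.
\end{proof}

\section{The limits of the main results}\label{limits}
\subsection{Building models}
We work in $\ax{ZFC}$. Let $M$ be the transitive collapse of a countable elementary submodel of the sets of hereditary size at most $\beth_\omega$. Its reals satisfy all true second-order sentences. In this section, `reals' also refers to elements of $\N^\N$, and a number is identified with a constant sequence.

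Let $R\subseteq\N^\N$ be non-empty and closed under join $\oplus$ and arithmetical reducibility. A real codes a sequence $\langle x_n\rangle_n$ of reals, and for $u:R\to R$ we put $u^\infty(\langle x_n\rangle_n)=\langle u(x_n)\rangle_n$. A \emph{clone} on $R$ is a set $\mathcal C$ of maps $R\to R$ with two properties:
\begin{itemize}
\item it contains all maps arithmetical in a member of $R$;
\item with $u$ and $v$, it contains $u\circ v$, $u^\infty$, and $x\mapsto u(x)\oplus v(x)$.
\end{itemize}
The next lemma uses the familiar construction of function spaces from `probes', as in \cite{EX}.

\begin{lem}\label{clone}
Every clone $\mathcal C$ on $R$ yields an $\omega$-model of $\ACAo$ whose type one objects are the members of $R$, and whose type two objects are the maps $x\mapsto u(x)(0)$ for $u\in\mathcal C$.
\end{lem}
\begin{proof}
We define sets $D_\sigma$ and sets $P_\sigma$ of maps $R\to D_\sigma$. Put $D_0=\N$ and $P_0=\{x\mapsto u(x)(0):u\in\mathcal C\}$. Let $D_{\sigma\to\tau}$ consist of all $\Phi:D_\sigma\to D_\tau$ with $\Phi\circ p\in P_\tau$ for all $p\in P_\sigma$. Let $P_{\sigma\to\tau}$ consist of all $q:R\to D_{\sigma\to\tau}$ such that $x\mapsto q(u(x))(p(x))$ is in $P_\tau$ for all $u\in\mathcal C$ and $p\in P_\sigma$.

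Each $P_\sigma$ contains the constant maps and is closed under precomposition with $\mathcal C$. It follows that evaluation and currying preserve the families $P_\sigma$. So we have an extensional model of the typed $\lambda$-calculus.

Clearly $R\subseteq D_1$ and $\mathcal C\subseteq P_1$. If $q\in P_1$, then $\langle n\rangle*x\mapsto q(x)(n)$ is in $P_0$, and closure under $u\mapsto u^\infty$ gives $q\in\mathcal C$. Hence $P_1=\mathcal C$, $D_1=R$, and $D_2=P_0$. The recursor $\mathbf R_0$ and Feferman's $\mu$ are arithmetical maps on reals, so they belong to the model. Unbounded search with $\mu$ gives $\ax{QF-AC}^{1,0}$.
\end{proof}

The \emph{maximal clone} on $R$ consists of all $u$ with $u^\infty[R]\subseteq R$. It contains every $\Su^2_k$ if $R$ satisfies second-order arithmetic.

\begin{lem}\label{amen}
For each $X\in M$, there is an injection $Y:X\to\N$ whose restriction to every set countable in $M$ belongs to $M$. Consequently, $\T+\Zo$ proves neither $\NIN$ nor any $\U_K$.
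\end{lem}
\begin{proof}
List the subsets of $X$ that are countable in $M$ as $C_0,C_1,\dots$. Map $C_i\setminus\bigcup_{l<i}C_l$ into $\{\langle i,n\rangle:n\in\N\}$ by an injection in $M$. For $X=R=\N^\N\cap M$, the resulting $Y$ is in the maximal clone. In the associated model, $2^{-Y\circ\eta}$ is $K$-small for each $K$.
\end{proof}

\subsection{The role of countable choice}
Our first model adapts Cohen's construction of a Dedekind-finite set of reals. We arrange that the Cohen reals converge to a point outside the model.

\begin{thm}\label{nochoice}
There is an $\omega$-model of $\Zo+\Nalt$ containing a positive $\Reg$-small function with Riemann integral $0$. All items of Theorem~\ref{list} fail in it, whichever tags are used for integrals.
\end{thm}
\begin{proof}
By Mycielski's theorem \cite[19.1]{Ke}, there is a perfect subset of $2^\N$ any finitely many distinct members of which are mutually Cohen generic over $M$. Choose in it distinct $c_0,c_1,\dots,c_\infty$ with $c_j\to c_\infty$. For finite $s\subseteq\N\cup\{\infty\}$, let $c_s$ be the tuple $(c_j)_{j\in s}$, and put $M_s=M[c_s]$. By mutual genericity, a real in $M_s\cap M_t$ lies in $M_{s\cap t}$ \cite{So}. Let $R$ be the set of reals lying in some $M_s$ with $s\subseteq\N$.

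An \emph{$l$-name} is a nice name in $M$ for a real, in the $l$-fold product of Cohen forcing. Write $c_{m,j}=(c_0,\dots,c_{m-1},c_j)$ for $m\le j\le\infty$. Call $v:R\to R$ \emph{uniform} if, for all large $m$, every $(m+1)$-name $\sigma$ has an $(m+1)$-name $\tau$ with
\[
v(\sigma[c_{m,j}])=\tau[c_{m,j}]\qquad(m\le j<\infty).
\]
Such a $\tau$ exists whenever the left side is defined in $M[c_{m,j}]$ from $c_{m,j}$ by a formula, with parameters in $M$, that does not depend on $j$. Uniform maps are closed under composition and join, and they include the maps arithmetical in a member of $R$. Hence $\mathcal C=\{u:u^\infty\text{ is uniform}\}$ is a clone, and its members are uniform. We use the model it yields.

\smallskip

\emph{The model satisfies $\Zo$.} Translate second-order formulas by letting $(\exists y\,\varphi)^\dagger$ say that Cohen forcing forces $\exists y\,\varphi^\dagger$. The translation fixes atomic formulas and commutes with connectives and number quantifiers. For finite $s\subseteq\N$ and parameters in $M_s$, we claim that $R\models\varphi$ if and only if $M_s\models\varphi^\dagger$. This follows by induction on $\varphi$, because $M_t$ is a Cohen extension of $M_s$ for $t\supsetneq s$, and Cohen forcing is homogeneous. Thus truth in $R$ is definable in $M[c_{m,j}]$ independently of $j$, and each $\Su^2_k$ is in $\mathcal C$.

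\smallskip

\emph{The model satisfies $\Nalt$.} Let $F:I\to\N$ be in the model. For suitable $m$ and $\tau$, we have $F(\r(c_j))=\tau[c_{m,j}](0)$ for all finite $j\ge m$. A finite part of $c_{m,\infty}$ decides $\tau(0)$. So $F(\r(c_j))$ is eventually constant, and $F$ has a fibre that is not finite.

\smallskip

\emph{A small function.} Well-order in $M$ the set $X$ of all $l$-names, tagged with $l$, and let $Y:X\to\N$ be as in Lemma~\ref{amen}. For $y\in R$, let $s(y)$ be the least $s$ with $y\in M_s$. Let $\tau_y$ be the first $|s(y)|$-name with $\tau_y[c_{s(y)}]=y$. Let $s^-(y)$ be $s(y)$ without its largest element, if there is one. Put
\[
H(y)=\langle s^-(y),Y(\tau_y)\rangle.
\]
We check that $H\in\mathcal C$. Let $\sigma$ be an $(m+1)$-name, with $\sigma[c_{m,j}]=\langle y_n\rangle_n$. The sets $s^-(y_n)\subseteq\{0,\dots,m-1\}$ and the names $\tau_{y_n}$ are defined in $M[c_{m,j}]$ independently of $j$. By the countable chain condition, some set $C\subseteq X$, countable in $M$, is forced to contain all $\tau_{y_n}$. Since $Y\res C\in M$, the sequence $(H(y_n))_n$ has a name independent of $j$.

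Consider an infinite fibre of $H$. For fixed $s$ and $\tau$, its members are of the form $\tau[c_s,c_j]$, for distinct $j$ above $s$, and none lies in $M_s$. As $j\to\infty$, they converge to $z=\tau[c_s,c_\infty]$. If $z\in R$, then $z\in M_s$ by mutual genericity. A finite part of $(c_s,c_\infty)$ would force this, so $\tau[c_s,c_j]\in M_s$ for all large $j$, a contradiction. Hence $z\notin R$.

Now put $w=2^{-H\circ\eta}$. Viewed from outside, each set $\{w\ge2^{-n}\}$ is a finite union of finite sets and of sequences converging to points outside the model. So it has no limit point in the model, and it is covered by finitely many rational intervals of arbitrarily small total length. Therefore, in the model, $w$ is $\Reg$-small and has Riemann integral $0$. The proof of Theorem~\ref{list} gives the last claim.
\end{proof}

\begin{cor}\label{two}
Consider the following two-point statement: every regulated function takes a value outside $\{2^{-n}:n\in\N\}$ or takes some value twice. Over $\Zo$, it is not equivalent to any Boolean combination of $\Nlim$ and second-order sentences.
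\end{cor}
\begin{proof}
In $\omega$-models of $\ACAo$, the statement is equivalent to $\NIN$. So it holds in the model of Theorem~\ref{nochoice}. The maximal clone on the same $R$ contains the injection $y\mapsto\langle s(y),Y(\tau_y)\rangle$, by the covering argument used for $H$. So the statement fails in the model given by that clone. Both models satisfy $\Zo+\neg\Nlim$, and they have the same reals.
\end{proof}

\subsection{Generic height functions}
For the remaining models, let $R=\N^\N\cap M$ and fix $A\subseteq R$ in $M$. Working in $M$, a \emph{condition} is a pair $(p,k)$, where $k\in\N$ and $p$ is a finite-to-one map from a countable subset of $A$ to $\N$. Put $(q,l)\le(p,k)$ if $q\supseteq p$, $l\ge k$, and $q$ takes values $\ge k$ outside $\dom p$. Any countable subset of $A$ can be added to the domain without changing $k$. So a generic filter gives a finite-to-one map $H:A\to\N$. We give $H$ and every $p$ the value $0$ outside $A$.

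Let $\mathcal B$ be either the class of all maps $R\to R$ in $M$, or the class of those that are Borel in $M$. Put $Q_p(x\oplus\langle y_n\rangle_n)=x\oplus(p(y_n))_n$ whenever all these values exist. A \emph{program} $u$ is a finite sequence $v_0,\dots,v_d$ from $\mathcal B$. It defines the partial map
\[
u_p=v_d\circ Q_p\circ\dots\circ v_1\circ Q_p\circ v_0.
\]
We say that $p$ \emph{decides} $u$ at $x$ if $u_p(x)$ exists. This can be achieved by $d$ extensions of the domain, and further extensions do not change the value. Hence $u_H:R\to R$ is total.

The maps $u_H$ form a clone. Indeed, $Q_H^\infty$ is $Q_H$ up to recursive recoding, and joins are computed by storing data in the first argument of $Q_H$. Let $\mathcal M(A,\mathcal B)$ be the resulting model. It contains $H$.

\begin{lem}\label{dc}
The model $\mathcal M(A,\mathcal B)$ satisfies $\DC$.
\end{lem}
\begin{proof}
A quantifier-free $\varphi(n,x,y)$ is evaluated by a program. Say that $p$ \emph{verifies} $(n,x,y)$ if it decides this program there with outcome `true'. Consider the conditions $(p,k)$ such that either
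\begin{itemize}
\item[(1)] $p$ verifies all $(n,x_n,x_{n+1})$, for some sequence $(x_n)_n\in M$; or
\item[(2)] for some $n$ and $x$, no extension of $(p,k)$ verifies any $(n,x,y)$.
\end{itemize}
These conditions are dense. Indeed, suppose no extension of $(p,k)$ satisfies (2). In $M$, choose reals $x_n$ and decreasing conditions $(p_n,k_n)\le(p,k)$ such that $k_n\ge n$ and $p_{n+1}$ verifies $(n,x_n,x_{n+1})$. Then $\bigcup_np_n$ is finite-to-one, and $(\bigcup_np_n,k)\le(p,k)$ satisfies (1). If the premise of $\DC$ holds in the model, then no condition in the generic filter satisfies (2). So one satisfies (1).
\end{proof}

First of all, we confirm the conjecture on $\HBU$. This also shows that the first implication of Corollary~\ref{cousin} does not reverse over its base theory.

\begin{thm}\label{hbu}
The system $\ACAo+\DC+\HBU$, together with all true second-order sentences, does not prove $\Nalt$.
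\end{thm}
\begin{proof}
Take $A=R$ and let $\mathcal B$ be the class of Borel maps. Then $H\circ\eta$ refutes $\Nalt$. For $\HBU$, it suffices to find, for every $F:2^\N\to\N$ in the model, finitely many $z_i$ whose cylinders $[z_i\res F(z_i)]$ cover $2^\N$. Indeed, given $\Psi$, let $F(z)$ be the least $n$ with $2^{-n}<\Psi(\r(z))$.

Let $F(z)=u_H(z)(0)$, fix a condition $(p,k)$, and work in $M$. Choose a real $a$ that computes an enumeration of $p$ and makes the maps in $u$ all $\Delta^1_1(a)$. There is an injection $j$ from the $\Delta^1_1(a)$ reals to $\N$ with $\Pi^1_1(a)$ graph, obtained by uniformising the relation `$n$ is an index of $y$' \cite[4B.4, 4D.2]{Mo}. Extend $p$ to $p^+$ by giving each other $\Delta^1_1(a)$ real $y$ the value $k+j(y)$. Then $(p^+,k)\le(p,k)$, and the graph of $p^+$ is $\Pi^1_1(a)$.

For $\sigma\in2^{<\N}$, let $W_\sigma$ be the set of pairs $(z,q)$, with $q$ given by an enumeration $(y_n,m_n)_n$, such that:
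\begin{itemize}
\item $(q,k)$ is a condition below $(p,k)$;
\item $z\in[\sigma]$, and $q$ decides $u$ at $z$ with $u_q(z)(0)=|\sigma|$;
\item for all $n$ and $m$, if $p^+(y_n)=m$ then $m=m_n$.
\end{itemize}
The graph of $p^+$ occurs only negatively, so $W_\sigma$ is $\Sigma^1_1(a)$. For every $z$, some extension of $(p^+,k)$ decides $u$ at $z$. Hence the cylinders $[\sigma]$ with $W_\sigma\ne\emptyset$ cover $2^\N$. Choose a finite subcover $[\sigma_0],\dots,[\sigma_l]$.

We now use the Gandy--Kreisel--Tait argument. If $y$ is not $\Delta^1_1(a)$, then no non-empty $\Sigma^1_1(a)$ set of pairs has $y_n=y$ throughout. So the requirement $y_n\ne y$ is open and dense in the topology generated by the $\Sigma^1_1(a)$ sets. This topology has the Baire property that countably many dense open sets have dense intersection \cite{HKL}. Thus any non-empty $W_\sigma$ has a member whose domain avoids a given countable set of reals outside $\Delta^1_1(a)$.

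Choose $(z_i,q_i)\in W_{\sigma_i}$ in turn, so that the domains of the $q_i$ overlap only in $\Delta^1_1(a)$ reals. On the overlaps they all agree with $p^+$. So $q=\bigcup_{i\le l}q_i$ is a finite-to-one function, and $(q,k)\le(p,k)$. This condition ensures that $z_i\res F(z_i)=\sigma_i$ for all $i\le l$. Such conditions are dense, which completes the proof.
\end{proof}

Secondly, we show that Theorem~\ref{finite} does not extend to infinite sequences. Code a reflexive linear order $L$ on a subset of $\N$ by
\[\textstyle
\ulcorner L\urcorner=\sum_{(i,j)\in L}2\cdot3^{-\langle i,j\rangle-1}\in I,
\]
and let $L_{<n}$ be its initial segment below $n$. Consider the following statement.
\begin{itemize}
\item $\ax{Zer}(f)$: there is $L$ with $f(\ulcorner L_{<n}\urcorner)=2^{-n}$ for all $n$ in the field of $L$, and $f(\ulcorner L\urcorner)\ne2^{-n}$ for all $n$ outside it.
\end{itemize}
It asserts the existence of an infinite sequence $\vec x$ satisfying a $\Sigma^1_1$ condition on $\vec x$ and $f(\vec x)$. It is true for every $f$, by Zermelo's argument (see \cite{Ka}): start with the empty order, and append $n$ whenever $f(\ulcorner L\urcorner)=2^{-n}$ with $n$ new. This transfinite process stops at a countable stage.

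\begin{thm}\label{countable}
There is an $\omega$-model of $\Zo+\DC+\Nalt$ in which:
\begin{enumerate}
\item $\ax{Zer}(g)$ holds for all coded regulated $g$, but $\ax{Zer}(h)$ fails for some regulated $h$ of bounded variation;
\item some set with an injection to $\N$ does not have measure zero, and some function of bounded variation is not continuous almost everywhere.
\end{enumerate}
\end{thm}
\begin{proof}
Replace $M$ by an extension by $\aleph_2$ random reals. In it, $2^{\aleph_0}>\aleph_1$ and some $A'\subseteq I$ of size $\aleph_1$ is not null \cite{BJ}. Below, $\omega_1$ is computed in $M$. List $A=\eta[A']$ as $(a_\alpha)_{\alpha<\omega_1}$ without repetitions, and let $\mathcal B$ be the class of all maps. Then $\mathcal M(A,\mathcal B)$ satisfies $\Zo$, and it satisfies $\DC$ by Lemma~\ref{dc}.

For $\Nalt$, fix a program $u$ and a condition $(p,k)$, and work in $M$. The usual construction of an Aronszajn tree gives injections $e_\alpha:\alpha\to\N$, for $\alpha<\omega_1$, such that $e_\alpha$ and $e_\beta\res\alpha$ differ only finitely for $\alpha<\beta$ \cite[II.5.9]{Ku}. Let $\mathcal F$ consist of all $q$ such that $(q,k)\le(p,k)$ and, for some $\alpha$:
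\begin{itemize}
\item $\dom q=\dom p\cup\{a_\beta:\beta<\alpha\}$;
\item $q(a_\beta)=k+e_\alpha(\beta)$ for all but finitely many $\beta<\alpha$ with $a_\beta\notin\dom p$.
\end{itemize}
Then $|\mathcal F|=\aleph_1$. Each member of $\mathcal F$ extends, within $\mathcal F$, to any further countable subset of $A$. So for each $x\in I$, some $q_x\in\mathcal F$ decides $u$ at a name of $x$. As $2^{\aleph_0}>\aleph_1$, infinitely many $x$ share both $q_x$ and the first entry of the output. By density, every map $I\to\N$ in the model has an infinite fibre.

\smallskip

Define an injection $G:\omega_1\to\N$ by
\[
G(\alpha)=\big\langle H(a_\alpha),\ |\{\beta<\alpha:H(a_\beta)=H(a_\alpha)\}|\big\rangle.
\]
Let $L_\alpha\in M$ be the order that $G$ induces on $G[\alpha]$. Put $h(\ulcorner L_\alpha\urcorner)=2^{-G(\alpha)}$, and let $h=0$ elsewhere. This function is in the model: if $x$ codes a well-order of type $\alpha$, one call to $Q_H$ on $(a_\beta)_{\beta\le\alpha}$ determines $L_\alpha$ and $G(\alpha)$. Since $G$ is injective, $h$ is regulated and of bounded variation.

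Suppose $L\in M$ witnesses $\ax{Zer}(h)$. Every $n$ in its field equals some $G(\alpha)$ with $L_{<n}=L_\alpha$. So $L$ is the order induced by $G$ on the image of an initial segment of $\omega_1$. This segment is proper, because $L$ is countable in $M$. Hence $L=L_\alpha$ for some $\alpha$. But then $h(\ulcorner L\urcorner)=2^{-G(\alpha)}$ with $G(\alpha)$ outside the field of $L$, a contradiction. On the other hand, $\ax{Zer}$ for coded functions is a second-order statement that holds in $M$. This proves (a).

For (b), the map $\r(a_\alpha)\mapsto G(\alpha)$ is in the model and is injective on $A'$. The set $A'$ is not null there, since the model has the same reals as $M$. The function equal to $2^{-G(\alpha)}$ at $\r(a_\alpha)$ and to $0$ elsewhere has bounded variation, and it is discontinuous at every point of $A'$.
\end{proof}

Since $\Nalt$ implies $\Nbv$, item (b) confirms the conjecture of \cite[\S3.4.3]{S1} that the measure-theoretic statements listed there do not follow from $\Nbv$.

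\end{document}
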